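\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\der}{{\wn d}}
\newcommand{\coder}{{\oc d}}
\newcommand{\ctr}{{\wn c}}
\newcommand{\coctr}{{\oc c}}
\newcommand{\wk}{{\wn w}}
\newcommand{\cowk}{{\oc w}}

\begin{document}

\title{The Geometry of Interaction of Differential Nets\\
with Promotion and Full Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Falco's Geometry of Interaction characterizes the paths of a normalizing,
promotion-free differential net that survive a weak reduction, in which the
rules producing $0$ are frozen. We remove these three restrictions. We define
weights $w(\varphi)$ for the paths of differential nets with promotion, and an
idempotent $z(R)$ obtained from the net $R$ without reducing it, such that
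$\varphi$ survives every reduction if and only if $w(\varphi)z(R)\neq0$.
This holds for all untyped proof nets, and for all promotion-free nets whether
correct or not, provided that no clash appears. Termination is not assumed.
The equivalence fails for nets with clashes and for incorrect nets with boxes.
A global factor such as $z(R)$ cannot be avoided: already for typed
promotion-free proof nets, persistence is NP-hard, whereas weak persistence is
decidable in polynomial time.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is a \emph{Geometry of Interaction} (GoI) that accounts for the whole
cut elimination of differential nets: boxes are allowed, no rule is left out,
and nets need not normalize.

The GoI goes back to Girard \cite{Girard89}. In the form developed in
\cite{DR95,ADLR94}, it attaches a weight to each path of a proof net, and the
weight tells whether the path is \emph{persistent}, that is, whether it
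survives cut elimination. A weight can be read as the partial operation
performed on a token that travels along the path \cite{DR99}. Its interest is
that it is computed on the original net.

In the differential nets of Ehrhard and Regnier \cite{ER06}, a cut may reduce
to a sum, and this sum may be empty. De Falco \cite{deFalco08} showed how to
handle sums. His tokens carry an \emph{index function}, which fixes in advance
the choices of each dereliction and co-dereliction. His soundness theorem says
that, in a normalizing net without promotion, a path between free ports has a
non-zero weight if and only if it survives \emph{weak} reduction, where the two
rules producing $0$ are frozen. For these two rules he proposes a correction,
the shaved execution, whose invariance is stated for nets that are already
weakly normal. He also adds the usual box operators to his algebra, but does
not treat the interaction of boxes with the differential cells.

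Solieri \cite{Solieri15} characterizes persistence for the full reduction of
closed resource nets of ground type. These nets are again promotion-free and
normalizing, and their persistent paths visit every exponential link. In
\cite{Solieri18} he also transfers persistence between ordinary
$\lambda$-terms and their Taylor expansions. We know of no earlier
characterization for differential nets with boxes, nor for the full reduction
of general promotion-free nets.

The difficulty is that a path can be destroyed by a cut that it never meets,
after arbitrarily many steps, and only in some terms of a sum. We therefore
complete the local weight $w(\varphi)$ with one idempotent $z(R)$, common to
all the paths of the net $R$. It selects the index functions under which no
token emitted by the net itself gets blocked. Our main result,
Theorem~\ref{thm:main}, is that
\[
\varphi\text{ is persistent}\iff w(\varphi)\,z(R)\neq0
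\]
whenever $R$ never produces a clash and either satisfies the Danos--Regnier
acyclicity criterion or has no box. Without the factor $z(R)$ we get back the
characterization of weak persistence in promotion-free nets, now with no
normalization hypothesis (Theorem~\ref{thm:weak}).

Several ingredients come from earlier work. Index functions, and the idea of
discarding dead branches, are de Falco's. Box stacks are standard \cite{DR99}.
Tokens emitted by cells in search of a partner appear, for another system of
nets, in \cite{DTY17}. Our proof goes through an infinitary version of Girard's
experiments \cite{Girard87}. In this it is close to the work of Vial
\cite{Vial18}, who uses rigid infinite types, threads and ideas from model
theory to show that every $\lambda$-term has a non-empty infinitary relational
interpretation. Here experiments may fail to exist, and we must determine when.
We obtain them by compactness from truncated experiments, whose height grows by
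one with each round of cut elimination.

Section~\ref{sec:nets} presents nets, paths and persistence.
Section~\ref{sec:goi} defines the GoI and relates it to experiments.
Section~\ref{sec:results} proves soundness, comes back to weak reduction, and
shows the limits of the theorem. An appendix works out an example with a box.

\section{Paths in differential nets}\label{sec:nets}

\subsection{Nets}

Every \emph{cell} has a principal port and some auxiliary ports. The
\emph{logical} cells are $\otimes$ and $\parr$, with two auxiliary ports, and
the dereliction $\der$ and co-dereliction $\coder$, with one. The
\emph{structural} cells are the contraction $\ctr$ and co-contraction $\coctr$,
with two auxiliary ports, and the weakening $\wk$ and co-weakening $\cowk$,
with none.

A \emph{net} is a finite, possibly empty, formal sum of simple nets with the
same free ports; equal terms are kept distinct. A \emph{simple net} consists of
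finitely many cells and boxes, called its \emph{agents}, finitely many free
ports, and a partition of all their ports into pairs, called \emph{wires}. A
\emph{box} has a principal port, some \emph{doors}, and a \emph{content}, which
is a net with one free port for each port of the box. We call the free ports of
a content \emph{inner ports}, and keep the word free for the outermost net.

The \emph{parts} of a net are its terms and the terms of the contents of its
boxes, at any depth. The \emph{surface} of a part is what lies outside the
contents of its boxes.

Principal ports and doors are \emph{active}; the other ports are
\emph{passive}. A \emph{cut} is a wire between two active ports. An \emph{edge}
joins an auxiliary port to the principal port of its cell, or an inner port to
the corresponding port of its box. Its passive end is its \emph{top} and its
active end is its \emph{bottom}.

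The principal ports of logical cells and of boxes are \emph{logical}, and so
are the edges above them. The other active ports and edges are
\emph{structural}. A logical edge $e$ has a \emph{symbol} $a_e$. It is $p$ or
$q$ for the first or second edge of a $\otimes$ or a $\parr$, and $d$
otherwise.

\subsection{Reduction}

We use the standard rules \cite{ER06,Pagani09,Ehrhard18}. A step fires a cut on
the surface of a part, and replaces this part, in place, by the resulting sum.
Closed loops of wire are discarded. The agents $\coder$, $\coctr$, $\cowk$ and
the boxes are called \emph{producers}. In the name of a rule, ``box'' stands
for the principal port of a box. There are two \emph{logical} rules.
\begin{itemize}
\item[(L1)] $\otimes/\parr$ and $\der/\coder$. The cells vanish, and the wires
of corresponding auxiliary ports are joined.
\item[(L2)] $\der$/box. There is one term for each term $Q$ of the content, in
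which $Q$ takes the place of the box and the dereliction.
\end{itemize}
The other rules are \emph{structural}.
\begin{itemize}
\item[(S1)] $\der/\cowk$ and $\wk/\coder$. The result is $0$.
\item[(S2)] $\wk/\cowk$, $\wk/\coctr$, $\wk$/box and $\ctr/\cowk$. Both agents
vanish. Each auxiliary port or door is replaced by a $\wk$, or by a $\cowk$ in
the last case.
\item[(S3)] $\der/\coctr$. There are two terms. In the $i$th, the $\der$
replaces the $i$th auxiliary port of the $\coctr$ and a $\wk$ replaces the
other. The rule $\ctr/\coder$ is dual.
\item[(S4)] $\ctr/\coctr$. Each auxiliary port of the $\ctr$ is replaced by a
new $\coctr$, and each auxiliary port of the $\coctr$ by a new $\ctr$. The
$j$th auxiliary port of the $i$th new $\coctr$ is wired to the $i$th auxiliary
port of the $j$th new $\ctr$.
\item[(S5)] $\ctr$/box. Each auxiliary port of the $\ctr$ is replaced by a copy
of the box. Corresponding doors are merged by new contractions.
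\item[(S6)] door/$\cowk$, door/$\coctr$, and door/box for two distinct boxes.
The door vanishes, and in each term of the content a copy of the producer
replaces the corresponding inner port. The auxiliary ports or doors of the
producer become new doors.
\item[(S7)] door/$\coder$, the \emph{chain rule}. There is one term for each
term $Q$ of the content, in which a copy of $Q$ is laid beside the box. The
$\coder$ is moved to the port of $Q$ that corresponds to the door, and the door
receives a $\cowk$. The port of $Q$ that corresponds to the principal port goes
through a new $\coder$, and is merged with the principal port of the box by a
new $\coctr$. Each other door is merged with the corresponding port of $Q$ by a
new $\ctr$.
\end{itemize}
A cut is called logical or structural according to the rule that applies to it.
A cut to which no rule applies is a \emph{clash}.

\subsection{Path reduction}

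All our \emph{paths} lead from a free port to a free port. They alternate wires
and edges, and an edge may be either \emph{descended} or \emph{ascended}. An
\emph{inversion} of a path is a pair made of a descended edge and a later
ascended edge. A path has no inversion exactly when it crosses no cut. We then
call it \emph{straight}: it ascends to a \emph{turning wire}, and then
descends.

Consider a step $R\to R'$. Its \emph{pattern} consists of the cut and the edges
of the two agents. The ports where the pattern meets the remaining wires, inner
ports included, are its \emph{terminals}. A path goes through the pattern by
\emph{passages} from terminal to terminal, and two terminals are joined by at
most one passage.

The right-hand side of the rule has the same terminals, except that inner ports
are erased or duplicated along with their contents. Whenever it has a passage
between two terminals, so has the left-hand side. Replacing passages in this
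way, and copied material by its original, sends each path of $R'$ to a path of
$R$, its \emph{ancestor}. The \emph{residuals} of a path $\varphi$ of $R$ are
the paths whose ancestor is $\varphi$. This extends to sequences of steps.

\begin{definition}
A path is \emph{persistent} if it has a residual after every finite reduction.
It is \emph{weakly persistent} if it has one after every finite reduction that
does not use \textup{(S1)}.
\end{definition}

The following is read off the rules.

\begin{fact}\label{fact:res}
Let $R\to R'$ be a step and $\varphi$ a path of $R$.
\begin{enumerate}
\item $\varphi$ has finitely many residuals. None has more logical edges than
$\varphi$. They have fewer if the step is logical and $\varphi$ crosses the
fired cut.
\item If $R$ has no box, $\varphi$ has at most one residual in each term of
$R'$. If moreover $\varphi$ crosses the fired cut, it has at most one residual
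altogether, and this residual has fewer inversions.
\end{enumerate}
\end{fact}

A path of a sum is persistent if and only if it is persistent in the term that
contains it. It is therefore enough to characterize persistence in simple nets.

\subsection{Admissible nets}

A net is \emph{clash-free} if no reduct of it contains a clash. A
\emph{switching cycle} is a simple cycle of agents and wires, on the surface of
a part, that does not use both auxiliary ports of any $\parr$ or $\ctr$. A net
is \emph{acyclic} if no reduct of it has a switching cycle. Reduction creates
no switching cycle in a net that has none \cite{Pagani09}, so this is the usual
correctness criterion of proof nets with mix.

\begin{definition}
A net is \emph{admissible} if it is clash-free, and is acyclic or has no box.
\end{definition}

Typed proof nets are admissible, and so are typed nets without boxes. The types
may be recursive, so the nets of untyped $\lambda$-terms are included.

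\section{Definition of the GoI}\label{sec:goi}

In this section $R$ is an arbitrary simple net.

\subsection{Tokens}

A \emph{letter} is $1$, $2$, or a pair $(Q,n)$, where $Q$ is a term of the
content of a box and $n\in\mathbb N$. One may think of $(Q,n)$ as the $n$th
copy of $Q$ in the Taylor expansion of the box. A \emph{route} is a finite or
infinite word of letters.

\begin{definition}
An \emph{index function} $f$ consists of the following data.
\begin{itemize}
\item For each part, a set of finite words called its \emph{open contexts}. The
only open context of $R$ is the empty word $\epsilon$. If $Q$ is a term of a
box on the surface of $P$, each open context of $Q$ has the form $(Q,n)B$, with
$B$ an open context of $P$.
\item A route $f(e,B)$ for each logical edge $e$ and each open context $B$ of
the part that contains the top of $e$.
\end{itemize}
A \emph{token} is a triple $(S,B,f)$, where $f$ is an index function, $B$ is an
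open context, and $S$ is a finite stack of \emph{entries} $(a,\sigma,\tau)$.
Here $a$ is a symbol, and $\sigma$ and $\tau$ are routes, called the
\emph{past} and the \emph{future} of the entry.
\end{definition}

\subsection{Weighting paths}

Weights belong to the inverse monoid with zero of partial injections on tokens.
They never change $f$, which we omit from the formulas.

Let $e$ be an edge and $B$ an open context of the part that contains its top.
We define a \emph{label} $x$ and a context $B'$. If $e$ belongs to a box, they
are given by $B=xB'$, where $x$ is a letter. If $e$ belongs to a cell, then
$B'=B$; the label is $i$ for the $i$th edge of a $\ctr$ or a $\coctr$, and
$\epsilon$ for an edge of a logical cell.

Descending $e$ performs the following operation $w(e)$, where the top of the
stack is on the left:
\[
\begin{array}{lrcl}
e\text{ structural:}&((a,\sigma,\tau)S,\;B)&\mapsto&((a,x\sigma,\tau)S,\;B'),\\
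e\text{ logical:}&(S,\;B)&\mapsto&((a_e,x,f(e,B))S,\;B').
\end{array}
\]
Let $\kappa$ exchange past and future in every entry. Ascending $e$ performs
$\kappa\,w(e)^{\star}\kappa$, where the star denotes the partial inverse.
Explicitly:
\[
\begin{array}{lrcl}
e\text{ structural:}&((a,\sigma,x\tau)S,\;B')&\mapsto&((a,\sigma,\tau)S,\;B),\\
e\text{ logical:}&((a_e,f(e,B),x)S,\;B')&\mapsto&(S,\;B).
\end{array}
\]
Wires do nothing. The \emph{weight} $w(\varphi)$ is the composite of these
operations along $\varphi$. The path is \emph{regular} if $w(\varphi)\neq0$.

In a typed net without boxes, multiplicative entries are never on top of the
stack at a structural edge, and their routes can be taken empty. If the two
routes of an exponential entry are named $\wn$ and $\oc$ instead of past and
future, one recognizes the token model of \cite{deFalco08}, with its stacks
interleaved and infinite words allowed.

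\begin{fact}\label{fact:straight}
Let $\varphi$ be straight, and suppose that the part containing its turning
wire has an open context for $f$. Then $w(\varphi)$ is defined on some token
$(S,\epsilon,f)$.
\end{fact}

\begin{proof}
Descending is always possible when the stack is not empty. Place a token $t$
with one entry on the turning wire. Let $t$ descend the second half of
$\varphi$, and let $\kappa t$ descend the reverse of the first half, with
result $t_0$. Then $w(\varphi)$ is defined on $\kappa t_0$.
\end{proof}

\subsection{Live index functions}

A token placed on a wire, with a direction and an open context of the part of
this wire, has a deterministic \emph{run}. At an auxiliary or inner port it
descends. At an active port it can ascend at most one edge, and it is
\emph{blocked} if it can ascend none. The run \emph{stops} when it reaches a
free port or when a move empties the stack. It may also go on forever.

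For each pair $(e,B)$ in the domain of $f$, the \emph{probe} of $(e,B)$ is the
run that begins by descending $e$ with the token $(\epsilon,B,f)$.

\begin{definition}
An index function is \emph{live} if none of its probes is blocked. We write
$z(R)$ for the identity restricted to the tokens $(S,\epsilon,f)$ with $f$
live. A path $\varphi$ is \emph{fully regular} if $w(\varphi)z(R)\neq0$.
\end{definition}

\subsection{Experiments}

The proof of soundness uses a static description of live index functions. A
\emph{tree} is a countable rooted tree, possibly of infinite height, whose
non-root vertices carry symbols. The children of the root are its
\emph{messages}. Isomorphisms of trees preserve roots and symbols.

\begin{definition}
An \emph{experiment} of a net consists of the following data.
\begin{enumerate}
\item A countable set of \emph{instances} for each part. The terms of the net
have exactly one instance in all. If $Q$ is a term of a box on the surface of
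$P$, each instance of $Q$ has a parent among the instances of $P$, and is
called a \emph{copy} of the box. Wires and ports inherit the instances of their
part, and an edge those of its top.
\item A tree for each instance of a wire.
\item For each instance of an active port, an isomorphism between the tree of
its wire and the tree \emph{built} at this port. Consider the edge instances
above the port, and the trees of the wires at their tops. At a structural port,
the built tree is obtained by merging the roots of these trees. At a logical
port, it is obtained by making these roots the children of a new root, each
with the symbol of its edge.
\end{enumerate}
\end{definition}

Thus the wire of a weakening has no message, and the principal wire of a box
has one message for each copy. The net $0$ has no experiment.

An edge instance \emph{links} each non-root vertex of the tree at its top to
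its image in the tree at its bottom. Hence a non-root vertex has exactly one
link at each non-free end of its wire, with one exception. A message at a
logical port has no link there; we say that it \emph{ends} on the corresponding
edge instance. Following links from a vertex, in either direction, gives its
\emph{thread}.

An experiment \emph{carries} a path if some thread runs along this path. It
\emph{covers} a path if every part met by the path has an instance.

\begin{lemma}\label{lem:tokens}
A path of $R$ is fully regular if and only if some experiment carries it.
Moreover, every experiment gives a live index function whose open contexts
correspond to its instances.
\end{lemma}

\begin{proof}
Take an experiment. Number the instances of each term $Q$ of a box, so that
each gets a letter $(Q,n)$. Its context is this letter followed by the context
of its parent. Every edge instance now has a label.

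Given a non-root vertex and a direction on its wire, follow its thread in this
direction. Write down the label of every structural edge instance that is
ascended while the current vertex is a message. If the thread ends, write down
also the label of the edge instance on which it ends. The resulting route is
the \emph{future} of the vertex. Its \emph{past} is its future in the opposite
direction. Its \emph{entry} consists of its symbol, its past and its future.
Its \emph{stack} lists the entries of its non-root ancestors, from the message
on top to the vertex itself at the bottom. Let $f(e,B)$ be the future, in the
descending direction, of the message that ends on $(e,B)$.

Descending a link of a structural edge prefixes the label to the past of the
message and changes no other entry. Descending a link of a logical edge changes
no entry, and adds on top the entry of the message that ends on this edge
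instance, which is $(a_e,x,f(e,B))$. So stacks evolve along threads according
to the weights, in both directions. A probe therefore follows a thread, and is
never blocked. Hence $f$ is live, and every path carried by the experiment is
fully regular.

Conversely, suppose that $w(\varphi)$ is defined on $(S,\epsilon,f)$, with $f$
live. By adding an entry at the bottom of $S$, we may assume that the stack is
never empty along $\varphi$. Consider all the probes, together with the runs
that start like $\varphi$ with a non-empty top segment of $S$ as stack. Since a
move inspects only the top entry, the latter runs follow $\varphi$ until they
stop. So none of the runs considered is blocked.

Call \emph{state} a wire, a context and a non-empty stack that occur together
in one of these runs. A stack in one direction is identified with its image
under $\kappa$ in the other. There are countably many states, and they have two
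closure properties.
\begin{itemize}
\item A state can move at each non-free end of its wire, and the result is a
state or has an empty stack. Indeed, this move is the next move of its run or
the reverse of the previous one.
\item A non-empty proper top segment of the stack of a state is again a state.
To see this, go back along the run to the move that pushed the lowest entry of
the segment. The entries below it have not been touched since, so the segment
occurs in the probe that begins with this move. If there is no such move, the
segment occurs in the run of a shorter top segment of $S$.
\end{itemize}

Take the open contexts as instances. The tree of a wire in a context consists
of the empty stack and the stacks of the states there. The parent of a stack is
obtained by deleting its bottom entry, and the symbol of a stack is that of
this entry. By the first closure property, the descending moves, including the
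first moves of the probes, give the required isomorphisms. This experiment
carries $\varphi$.
\end{proof}

We also need approximations. For $k\in\mathbb N$, a \emph{$k$-experiment} is
defined like an experiment, except that all trees have height at most $k$ and
built trees are truncated at height $k$. A $0$-experiment is just a choice of
instances.

At an instance of a logical cut, a $k$-experiment gives an isomorphism between
the truncations of the two built trees. It is \emph{tight} at this cut if, for
every instance, this isomorphism extends to the untruncated built trees.

\begin{lemma}\label{lem:compact}
If $\varphi$ is covered by a $k$-experiment for every $k$, then it is covered
by an experiment.
\end{lemma}

\begin{proof}
Experiments can be presented as structures for a countable first-order
language. Take a predicate for the instances of each part, and one for the
vertices of each wire with a given positive height and a given symbol. Identify
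the root of a tree with its instance. Take binary relations for the parent maps
and, height by height, for the isomorphisms.

An active port has finitely many edges, so the requirements on any fixed height
are first-order sentences. So is the requirement that $\varphi$ be covered.
Finitely many of these sentences hold in a covering $k$-experiment for $k$
large enough. By compactness and the L\"owenheim--Skolem theorem, they all hold
in some countable structure.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Soundness}

We first follow experiments along one step. We then construct experiments for
persistent paths, in acyclic nets and in nets without boxes.

\begin{lemma}[Fundamental lemma]\label{lem:fund}
Let $R\to R'$ be a step and $\varphi$ a path of $R$.
\begin{enumerate}
\item An experiment of $R$ carries $\varphi$ if and only if an experiment of
$R'$ carries a residual of $\varphi$.
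\item Suppose that $k\geq1$ or that the step is logical. A $k$-experiment of
$R'$ covering a residual of $\varphi$ gives a $k$-experiment of $R$ covering
$\varphi$. If the step is logical, the latter is tight at the fired cut, and at
every other logical cut whose copies in $R'$ were all tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the part in which the step occurs. Outside the pattern, we only have
to distribute the instances of a part among its duplicates, or to collect them.
So it suffices to compare the data on the two sides of the rule for one
instance of $P$. These data will determine the term of the right-hand side to
which this instance goes. A message always takes its subtree with it.
\begin{itemize}
\item[(L1)] An isomorphism between the two built trees is the same as
isomorphisms between the trees of corresponding auxiliary wires. These allow us
to fuse the wires.
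\item[(L2)] The cut has one message, so the box has exactly one copy. This copy
selects $Q$. Its inner trees are isomorphic to the trees on the doors and on
the auxiliary wire of the $\der$.
\item[(S1)] The cut would have both one message and none. Neither side has an
instance.
\item[(S2)] On both sides, the wires attached to the outer terminals have no
message. An erased box has no copy.
\item[(S3)] The single message lies on exactly one of the two auxiliary wires,
which selects the term.
\item[(S4)] Two partitions of the messages into two classes are the same as one
partition into four classes.
\item[(S5)] Partitioning the messages of the cut is the same as partitioning
the copies of the box. The messages of each door split accordingly.
\item[(S6)] The messages of the door are the disjoint union of the messages of
the corresponding inner wires of the copies. In the case of $\cowk$, this union
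is empty if and only if each of its members is. In the case of $\coctr$,
partitioning the union is the same as partitioning each member. In the case of
a box, the copies of the entering box are in bijection with this union. They
are thus distributed among the copies of the receiving box, and the messages of
their doors are grouped accordingly.
\item[(S7)] The door has one message. So one copy has one message on the
corresponding inner wire, and the other copies have none. That copy selects $Q$
and becomes the copy laid on the surface. The others are the copies of the
remaining box, whose door faces a $\cowk$. The messages of the principal port
and of the other doors split into those of the distinguished copy and the rest,
as the new $\coder$, $\coctr$ and contractions require.
\end{itemize}
Each item is a correspondence in both directions. It keeps the trees attached
to the terminals, up to isomorphism. Two vertices at terminals are connected by
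links through the left-hand side exactly when they are connected through the
right-hand side. This proves the first statement.

For structural rules, the same correspondences apply to $k$-experiments with
$k\geq1$, since a message has a subtree of height at most $k-1$ wherever it is.

For a logical rule and any $k$, we go backwards as follows. Each piece of a
fused wire gets the tree of this wire, or a single root if the wire is a
discarded loop. In (L2), an instance of the term containing $Q$ gives an
instance of $P$ in which the box has one copy, an instance of $Q$. The two
trees built at the cut are then isomorphic, and we put their truncation on the
cut. This cut is tight, and the trees built at the other logical cuts are
unchanged.

Finally, every part met by $\varphi$ has a duplicate that is met by the
residual, possibly after being laid on the surface of another part. Its
instances give instances of the original, so $\varphi$ is covered.
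\end{proof}

Termination results for the exponential rules of differential nets can be found
in \cite{PT17}. We give a direct proof of the statement that we need.

\begin{lemma}\label{lem:struct}
An acyclic clash-free net reduces, by structural steps, to a net all of whose
cuts are logical.
\end{lemma}

\begin{proof}
Write $\bar y$ for the other end of the wire of a port $y$. Define the
\emph{level} $\ell(x)$ of a port $x$ as follows, an empty maximum being $0$.
\begin{itemize}
\item If $x$ is the principal port of a $\ctr$ with auxiliary ports $y_1,y_2$,
then $\ell(x)=\max(1,\ell(\bar y_1),\ell(\bar y_2))$.
\item If $x$ is an auxiliary port of a $\coctr$ with principal port $y$, then
$\ell(x)=\ell(\bar y)$.
\item If $x$ is a door of a box with principal port $y$, and the $y_Q$ are the
inner ports corresponding to $x$, then
$\ell(x)=1+\ell(\bar y)+\max_Q\ell(\bar y_Q)$.
\item Otherwise $\ell(x)=0$.
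\end{itemize}
Within one part, this recursion follows walks that cannot return to an agent,
since they would then contain a switching cycle. So $\ell$ is well defined. The
level of a producer with principal port $y$ is $\ell(\bar y)$. It is positive
if the producer is cut against a $\ctr$ or a door. We first eliminate the cuts
of these two kinds.

\emph{Firing such a cut raises no level.} The equations are monotone. So it
suffices to check that no terminal gets a higher level when the levels of the
ports facing the terminals are kept. Only doors and auxiliary ports of a
$\coctr$ need attention, since the other terminals have level $0$ before and
after the step. Let $l$ be the level of the fired producer.
\begin{itemize}
\item In (S4), the auxiliary ports of the $\coctr$ had level $l$, and so have
the principal ports of the new contractions.
\item In (S5), the two new boxes have levels $l_1,l_2\leq l$. A door of level
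$1+l+i$ is replaced by a contraction of level $\max_j(1+l_j+i)$.
\item In (S6), write $l=1+b+i$, where $b$ is the level of the receiving box. An
auxiliary port of a $\coctr$ becomes a door of level $1+b+i=l$. A door of level
$1+l+i'$ becomes a door of level at most $1+b+(1+i+i')$, which is the same
number. The other doors keep their level.
\item In (S7), the box keeps its level $b$. Another door, of level $1+b+i'$, is
replaced by a contraction of the same level.
\end{itemize}
The producers that come out of the pattern have level at most $l$. In (S6) and
(S7) they have level less than $l$, except for the new $\cowk$ of (S7).

\emph{The greatest level can be lowered.} Let $L\geq1$ be the greatest level of
a producer. Choose a part $P$ with a producer of level $L$ on its surface and
none inside its boxes. Such a producer is cut against a $\ctr$ or a door, or
else it faces an auxiliary port of a $\coctr$ of level $L$. Iterating, we find
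a cut against a $\ctr$ or a door whose producer has level $L$. We fire such
cuts, in $P$ and in the terms that replace it, as long as there are any. No
producer of level $L$ ever appears inside their boxes.

Define the \emph{rank} of a producer as the greatest number of contractions on
a walk that starts at its principal port and goes only through contractions,
from principal to auxiliary port, and co-contractions, from auxiliary to
principal port. To a term we attach the pair formed by
\begin{itemize}
\item the number of its co-derelictions of level $L$, and
\item the multiset of the ranks of its producers of level $L$.
\end{itemize}
Rule (S7) decreases the first component, and the other rules do not increase
it. These other rules either remove the fired producer from the surface or
replace it by producers of smaller rank. They increase no other rank. For (S4),
walks through the pattern keep their number of contractions. For (S5), the new
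contractions replace doors of level greater than $L$, which no walk from a
producer reaches.

So the pair decreases lexicographically in each resulting term. By K\"onig's
lemma the process ends, and $P$ has been replaced by a finite sum with no
producer of level $L$. Nothing outside $P$ has been duplicated. Thus fewer
parts have a producer of level $L$ on their surface. Repeating this, we lower
$L$, and eventually no producer is cut against a $\ctr$ or a door.

\emph{The remaining structural cuts} all involve a $\der$ or a $\wk$. Firing
one creates only cuts that involve a $\der$ or a $\wk$, and lowers the number
of producers on the surface of each resulting term. We can thus eliminate them,
treating inner parts first. As there is no clash, only logical cuts remain.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $N$ be an acyclic net all of whose cuts are logical. A $k$-experiment of
$N$ that is tight at every cut gives a $(k+1)$-experiment with the same
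instances.
\end{lemma}

\begin{proof}
We give each wire instance a new tree whose truncation at height $k$ is the old
one.
\begin{itemize}
\item A wire with two passive ends keeps its tree.
\item A wire with a logical active end gets the untruncated tree built at this
end from the \emph{old} trees. If both ends are logical, tightness identifies
the two candidates.
\item A wire with a structural active end is not a cut. It gets the tree built
at this end from the \emph{new} trees.
\end{itemize}
The last clause is well founded: an infinite regress would stay in one part
from some point on, and would give a switching cycle of structural cells. By
induction, each new tree truncates to the old one.

The condition at structural ports holds by construction. At a logical port, the
tree built from the new trees, truncated at height $k+1$, is the tree built
from the old ones. So the condition holds there too.
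\end{proof}

\begin{lemma}\label{lem:acyclic}
In an acyclic clash-free net $R$, every persistent path $\varphi$ is carried by
an experiment.
\end{lemma}

\begin{proof}
We build a reduction
\[
R=R_0\to^*N_0\to^*R_1\to^*N_1\to^*\cdots
\]
The net $N_j$ is obtained from $R_j$ by Lemma~\ref{lem:struct}. To obtain
$R_{j+1}$, mark the cuts of $N_j$ and fire all of them and their duplicates,
treating inner parts first. Each step leaves the other marked cuts in place,
and each resulting term has fewer marked cuts on its surface. So this process
ends.

The path $\varphi$ has a finite non-empty set of residuals in each $N_j$. By
K\"onig's lemma there are residuals $\varphi_j$ in $N_j$ such that each
$\varphi_{j+1}$ is a residual of $\varphi_j$. If $\varphi_j$ crosses a cut,
then $\varphi_{j+1}$ has fewer logical edges, by Fact~\ref{fact:res}. Hence
some $\varphi_m$ is straight.

Suppose that $\varphi_{j+1}$ is covered by a $k$-experiment, and that $k\geq1$.
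By Lemma~\ref{lem:fund}, its ancestor in $R_{j+1}$ is covered by a
$k$-experiment. For $k=0$ this ancestor is covered in any case: take the term
that contains it, and give one instance to each of its parts.

Applying Lemma~\ref{lem:fund} to the logical steps, we get a $k$-experiment of
$N_j$ that covers $\varphi_j$ and is tight at every cut. By
Lemma~\ref{lem:extend}, $\varphi_j$ is covered by a $(k+1)$-experiment. By
induction on $k$, every $\varphi_j$ is therefore covered by a $k$-experiment
for every $k$.

By Lemma~\ref{lem:compact}, $\varphi_m$ is covered by an experiment. By
Lemma~\ref{lem:tokens} and Fact~\ref{fact:straight}, it is fully regular in its
term, hence carried by an experiment. Lemma~\ref{lem:fund} brings this back to
$\varphi$.
\end{proof}

In a cyclic net, structural reduction may go on forever. Without boxes, we can
use instead the fact that logical cells are never duplicated within a term.

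\begin{lemma}\label{lem:boxfree}
In a clash-free net $R$ without boxes, every persistent path $\varphi$ is
carried by an experiment.
\end{lemma}

\begin{proof}
Call \emph{survivor} a pair $(Q,\psi)$, where $Q$ is a term of a reduct of $R$
and $\psi$ is a residual of $\varphi$ that is persistent in $Q$. Firing any cut
of a survivor gives at least one survivor. Otherwise, since each resulting term
contains at most one residual, we could destroy these residuals one after the
other.

Call a survivor \emph{minimal} if it has the least possible number of logical
cells. Firing a cut of a minimal survivor again gives a minimal survivor. In
particular, this cut is neither logical nor of the form (S1). Choose a minimal
survivor $(Q,\psi)$ with as few inversions as possible. By
Fact~\ref{fact:res}, $\psi$ is straight.

A \emph{track} of a logical cell $c$ is a maximal alternating sequence of wires
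and structural edges that starts at the principal port of $c$. It is
\emph{closed} if it is finite and ends at an active port. This port then
belongs to a logical cell, a $\wk$ or a $\cowk$. Any other track is infinite,
or ends at a free port, or ends at an auxiliary port of a logical cell.

We claim that every logical cell $c$ of $Q$ has a track that is not closed.
Otherwise $c$ has finitely many tracks, by K\"onig's lemma, and each of them
crosses a cut. Fire such a cut and pass to a minimal survivor. There are three
cases.
\begin{itemize}
\item For (S2), the tracks that cross the cut lose their last edge.
\item For (S3), the tracks that end on the fired logical cell lose their last
edge. If this cell is $c$, each track moreover loses its first edge or
disappears.
\item For (S4), the tracks keep their length, and those that cross the cut lose
inversions.
\end{itemize}
All the tracks of $c$ are still closed, and the sum of their lengths and
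numbers of inversions has decreased. This cannot be repeated forever, which
proves the claim.

For each logical cell of $Q$, choose a track that is not closed. For each edge
$e$ of this cell, let $f(e,\epsilon)$ be the word of the labels of the edges
that this track ascends. A token that has just descended $e$ follows the chosen
track. It does so forever, or reaches a free port, or descends another logical
edge, after which the same argument applies. So no probe is blocked, and $f$ is
live. By Fact~\ref{fact:straight}, $\psi$ is fully regular. We conclude with
Lemmas~\ref{lem:tokens} and~\ref{lem:fund}.
\end{proof}

\begin{theorem}[soundness for full reduction]\label{thm:main}
Let $R$ be an admissible simple net, normalizing or not. For every path
$\varphi$ of $R$,
\[
\varphi\text{ is persistent}\iff w(\varphi)\,z(R)\neq0
\iff\varphi\text{ is carried by an experiment}.
\]
In an arbitrary simple net, the last two conditions are still equivalent, and
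they imply the first.
\end{theorem}

\begin{proof}
The second equivalence is Lemma~\ref{lem:tokens}. By Lemma~\ref{lem:fund}, a
path carried by an experiment has a residual after every reduction. The
converse, for admissible nets, is given by Lemmas~\ref{lem:acyclic}
and~\ref{lem:boxfree}.
\end{proof}

\begin{corollary}
Let $R$ be an admissible simple net.
\begin{enumerate}
\item $R$ reduces to $0$ if and only if $z(R)=0$.
\item For any reduction $R\to^*R'$, a path of $R$ is persistent if and only if
one of its residuals in $R'$ is persistent.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first point, add to $R$ a wire between two new free ports, and apply
the theorem to the path made of this wire. The second point follows from the
theorem and Lemma~\ref{lem:fund}.
\end{proof}

The net of a $\lambda$-term never reduces to $0$, so it always has an
experiment. This special case is the counterpart for nets of Vial's theorem
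\cite{Vial18}.

\subsection{Weak reduction}

Without boxes, the weight alone has the meaning that it has in
\cite{deFalco08}.

\begin{theorem}\label{thm:weak}
In a clash-free simple net without boxes, normalizing or not, a path is weakly
persistent if and only if it is regular. This can be decided in polynomial
time.
\end{theorem}

\begin{proof}
We show that, for a step other than (S1), a path is regular if and only if one
of its residuals is. This is clear if the path does not cross the fired cut.
Otherwise there are three cases.
\begin{itemize}
\item In (L1), a passage through edges $e$ and $e'$ acts as the identity if
$a_e=a_{e'}$ and $f(e,\epsilon)=f(e',\epsilon)=\epsilon$, and is undefined
otherwise. There is a residual exactly when the symbols agree in all passages,
and its weight does not involve these values of $f$.
\item In (S3), let $e$ be the edge of the logical cell. A passage through the
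$i$th edge of the other cell requires $f(e,\epsilon)=i\tau$ for some $\tau$. It
then acts as $e$ does with the route $\tau$. There is a residual exactly when
all passages use the same $i$.
\item In (S4), prefixing a letter to the past commutes with removing a letter
from the future.
\end{itemize}
Hence regular paths are weakly persistent.

Now fire cuts crossed by the path, as long as there are any. None of them is of
the form (S1). By Fact~\ref{fact:res}, after at most quadratically many steps
either the path is destroyed or its unique residual is straight. In the second
case the residual is regular, by Fact~\ref{fact:straight}, and so is the
original path. This proves the converse. It also gives the algorithm, since we
keep only one term and each step adds a bounded number of cells to it.
\end{proof}

\subsection{Limits of the soundness theorem}

No weighting that depends on the path alone can replace $w(\varphi)z(R)$. A
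path made of a single wire is persistent, but ceases to be so if a cut
$\der/\cowk$ is placed beside it. The obstruction is also computational.

\begin{fact}
Persistence is NP-hard, even for typed acyclic nets without boxes and for paths
made of a single wire.
\end{fact}

\begin{proof}
We reduce from \textsc{3-Partition}, which is NP-complete in unary \cite{GJ79}.
Given positive integers $a_1,\dots,a_{3m}$ and $b$, it asks whether the $a_i$
can be split into $m$ triples of sum $b$.

For each $i$, merge $a_i$ co-derelictions by a tree of co-contractions, and
wire its root to the auxiliary port of a co-dereliction $\beta_i$. For each
$j\leq m$, merge $b$ derelictions by a tree of contractions, and cut it against
a tree of co-contractions with three leaves. Wire these leaves to the auxiliary
ports of three derelictions $\alpha_{j1},\alpha_{j2},\alpha_{j3}$. Merge all
the $\alpha$'s by contractions and all the $\beta$'s by co-contractions, and
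cut the two roots together. Wire the remaining auxiliary ports to free ports,
and add an isolated wire $\varphi$.

This net is typed, the last cut being on a formula $\oc\oc X$. It is acyclic,
because every cycle joins two leaves inside the tree of contractions that
merges the $\alpha$'s.

An experiment matches the $\beta$'s bijectively with the $\alpha$'s. The
auxiliary wire of the partner of $\beta_i$ then has $a_i$ messages, and the
three wires with a given index $j$ have $b$ messages in all. Conversely, every
such bijection gives an experiment, in which we may put a message on $\varphi$.
By Theorem~\ref{thm:main}, $\varphi$ is persistent if and only if the instance
has a solution.
\end{proof}

It remains to examine the definition of admissibility. Clashes must be
excluded. If two $\otimes$ cells are cut together, no rule applies, and yet the
path that descends a first edge and ascends a second edge has weight $0$. With
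boxes, acyclicity cannot be dropped either.

\begin{fact}
There is a typed clash-free net with a persistent path that is not fully
regular.
\end{fact}

\begin{proof}
Take a box with three doors, whose content has one term. This term has a
$\cowk$ at the principal inner port and a $\wk$ at the first door. At the other
two doors it has derelictions, whose auxiliary ports are wired together.
Outside, doors $2$ and $3$ are wired to free ports. The principal port, of type
$\oc\oc X$, is cut against a contraction. The first auxiliary port of this
contraction is wired to door $1$, and the second to a $\wk$. Let $\varphi$ go
from door $2$ to door $3$ through the derelictions.

In any experiment, neither auxiliary wire of the contraction has a message. So
the box has no copy, and $\varphi$ is not fully regular.

On the other hand, firing the cut reproduces the configuration. The first
duplicate of the box is cut against a contraction whose first auxiliary port is
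wired to its own door $1$. Its doors $2$ and $3$ lead down to the free ports
through contractions, and no other cut involves any of these agents.

The other boxes form a chain, each cut against a door of the next and the last
against a $\wk$. There, and inside these boxes, the only cuts that ever occur
are $\wk$/box and door/box between distinct boxes. So no reduct has a clash,
and every reduct is a simple net containing the configuration. Hence $\varphi$
is persistent.
\end{proof}

\section{Future works}

Our weights live in a concrete monoid of partial injections. We have not given
a presentation by generators and relations that includes boxes, as
\cite{deFalco08} does for the promotion-free case.

A second question is quantitative. The idempotent $z(R)$ records whether live
index functions exist. Counting them, up to the renaming of copies and the
unused ends of routes, might give the coefficients of normal forms, as Solieri
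obtains for resource nets \cite{Solieri15}.

\appendix
\section{Example: the derivatives of a square}

Consider a box with one door and a free principal port. Its content $Q$ has two
derelictions $\alpha_1,\alpha_2$, merged by a contraction at the door. Their
auxiliary ports are wired to those of a $\otimes$, which gives the principal
inner port. This is the promotion of $x\mapsto x\otimes x$.

Cut the door against a tree of co-contractions that merges $n\geq1$
co-derelictions $\beta_1,\dots,\beta_n$, whose auxiliary ports are wired to
free ports. Let $t_j$ be the word leading from the root of this tree to
$\beta_j$. We name the edge of a dereliction or co-dereliction after its cell.

Let $\varphi$ descend $\beta_1$, enter the box, ascend $\alpha_1$, and leave
through the $\otimes$ and the principal port. Its weight is defined on
$(S,\epsilon,f)$ exactly when, for some open context $x$ of $Q$,
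\[
f(\beta_1,\epsilon)=x1\qquad\text{and}\qquad f(\alpha_1,x)=t_1 .
\]
So $\varphi$ is regular for every $n$.

The probes of the $\otimes$ and of the principal edge of the box stop at the
free port. The other probes all avoid blocking exactly when the conditions
\[
f(\beta_j,\epsilon)=xi\qquad\text{and}\qquad f(\alpha_i,x)=t_j
\]
define a bijection between the indices $j$ and the pairs $(x,i)$, where $x$ is
an open context of $Q$ and $i\in\{1,2\}$. Thus $n$ must be twice the number of
open contexts of $Q$. By Theorem~\ref{thm:main}, $\varphi$ is persistent if and
only if $n$ is even. Without applying the chain rule, we have found that the
odd derivatives of an even function vanish at $0$.

\end{document}
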